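\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[a4paper,total={170mm,250mm},vcentering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ReLU}{ReLU}
\DeclareMathOperator{\sign}{sign}
\newcommand{\CalC}{\mathcal C}
\newcommand{\CalS}{\mathcal S}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof that the multivariate ReLU system is a Riesz basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schneider and Vyb\'iral showed that a piecewise linear analogue of the trigonometric system, whose elements are ReLU neural networks, is a Riesz basis of $L_2([0,1]^d)$ with constants $1/2$ and $3/2$ in every dimension. We derive this theorem from the Cauchy--Schwarz inequality and the fact that the triangle wave is the autocorrelation of the square wave. The proof does not expand the basis functions into Fourier series, and it needs no Gram matrix, no dilation operators and no number theory.

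{\em MSC2020 Math Subject Classifications:} 42C15, 42A82, 68T07.
\end{abstract}

\section{Introduction}

Deep neural networks with the activation function $\ReLU(t)=\max(0,t)$ can produce rapidly oscillating sawtooth functions from very few parameters. It is therefore natural to let such functions take over the role that sines and cosines play in classical approximation theory. This idea goes back to Daubechies, DeVore, Foucart, Hanin, and Petrova \cite{DDFHP}. It was carried over to many variables by Schneider and Vyb\'iral \cite{SV} and applied to Sobolev and Barron classes in \cite{SUV}. It rests on the fact that the sawtooth functions, although not orthogonal, form a stable basis. The purpose of this note is to give a short and elementary proof of that fact.

We begin with the relevant notion of stability and with the two generating functions.

\begin{dfn}
A sequence $(\varphi_j)_j$ in a real Hilbert space $H$ is a Riesz basis with constants $0<A\le B$ if its linear span is dense in $H$ and all real square summable sequences $(a_j)_j$ satisfy
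\begin{equation}\label{eq:Riesz}
A\sum_j a_j^2\le\Big\|\sum_j a_j\varphi_j\Big\|^2\le B\sum_j a_j^2 .
\end{equation}
\end{dfn}

\begin{dfn}
The triangle waves $\CalC$ and $\CalS$ are the $1$-periodic functions on $\R$ determined by
\[
\CalC(t)=1-4|t|\quad\text{for } |t|\le 1/2,\qquad \CalS(t)=\CalC(t-1/4)\quad\text{for } t\in\R.
\]
\end{dfn}

For $\alpha\in\Z^d\setminus\{0\}$, we write $\alpha\succ0$ if its first non-vanishing coordinate is positive. The main result of \cite{SV}, Theorem 3.3 there, says that for each $d\ge1$ the system
\begin{equation}\label{eq:Rd}
{\mathcal R}_d:=\{1\}\cup\{\sqrt3\,\CalC(\alpha\cdot x),\ \sqrt3\,\CalS(\alpha\cdot x):\alpha\succ0\}
\end{equation}
is a Riesz basis of $L_2([0,1]^d)$ with $A=1/2$ and $B=3/2$. The case $d=1$ is due to \cite{DDFHP}.

Several proofs are available. The one in \cite{SV} computes the Gram matrix of \eqref{eq:Rd}, bounds its spectrum by Gershgorin's theorem and an Euler product, and obtains completeness from the M\"obius function. The shortest proof known to us, and the closest to ours, is that of Kulbatov, Lang, Schneider, and Vyb\'iral \cite{KLSV}. They use the Fourier coefficients of the triangle waves to build an infinite series of dilation operators, which maps the trigonometric system onto \eqref{eq:Rd}. They then sum the norms of its terms and invert it by a Neumann series, which gives $A=0.5787\ldots$. Billner and Schneider \cite{BS} developed this approach by means of Dirichlet convolutions, with separate coefficient sequences for $\CalC$ and $\CalS$, and reached $A=2/3$. Independently, Antezana, Carando, Fern\'andez Vidal, and Scotti \cite{ACFS} showed that $2/3$ and $3/2$ are the optimal constants, using a matrix version of a theorem of Hedenmalm, Lindqvist, and Seip \cite{HLS}.

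All these proofs start from the complete Fourier expansions of $\CalC$ and $\CalS$, and then have to control the higher harmonics $3\alpha,5\alpha,\dots$ of each frequency $\alpha$. In our proof these harmonics never appear. We observe that $\CalC(t)-\frac{8}{\pi^2}\cos(2\pi t)$ is an autocorrelation, so the Cauchy--Schwarz inequality gives a \emph{pointwise} bound for linear combinations of its values (Lemma \ref{lem:CS}). When this bound is integrated over the cube, only the diagonal terms survive. The resulting inequality yields both Riesz bounds and completeness (Theorem \ref{thm:main}). The argument treats $\CalC$ and $\CalS$ together, is the same for every $d$, and takes for granted only that the trigonometric system is an orthonormal basis.

The individual ingredients are classical. The autocorrelation formula \eqref{eq:square} is the planar case of Grothendieck's identity. Subtracting the linear part from a sign function is the device of Rietz's proof of Grothendieck's inequality \cite{Rietz}, see also \cite{AN}. The passage from a perturbation estimate to the basis property is the argument of Paley and Wiener \cite{PW}, which we write out in full. Our contribution is to use the first two ideas to obtain the perturbation estimate for \eqref{eq:Rd}.

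\section{Univariate case}

All the information we need about the triangle wave is contained in one inequality on the real line. We put
\[
\omega=\frac{8}{\pi^2}\qquad\text{and}\qquad R(t)=\CalC(t)-\omega\cos(2\pi t).
\]
The function $R$ is continuous, even and $1$-periodic with mean zero. Moreover, $R(0)=1-\omega$ and $R(\pm1/4)=0$.

\begin{lemma}\label{lem:CS}
For all real numbers $a_1,\dots,a_N$ and $t_1,\dots,t_N$,
\begin{equation}\label{eq:CS}
\Big(\sum_{j=1}^N a_jR(t_j)\Big)^2\le\frac{1-\omega}{2}\sum_{j,k=1}^N a_ja_k\big[R(t_j-t_k)+R(t_j+t_k)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(u)=\sign\cos(2\pi u)$ be the square wave. If $|t|\le1/2$, then $\sigma(u+t)$ and $\sigma(u)$ have opposite signs on a subset of $[0,1]$ of measure $2|t|$. Hence
\begin{equation}\label{eq:square}
\int_0^1\sigma(u+t)\sigma(u)\,du=\CalC(t),\qquad t\in\R.
\end{equation}
As $\sigma$ is even and $\int_0^1|\cos(2\pi u)|\,du=2/\pi$, we also have $\int_0^1\sigma(u)\cos(2\pi(u\pm t))\,du=\frac2\pi\cos(2\pi t)$. Therefore, the function $r(u)=\sigma(u)-\frac4\pi\cos(2\pi u)$ satisfies
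\begin{equation}\label{eq:auto}
\int_0^1r(u+t)r(u)\,du=\CalC(t)-2\cdot\frac4\pi\cdot\frac2\pi\cos(2\pi t)+\frac{16}{\pi^2}\cdot\frac12\cos(2\pi t)=R(t).
\end{equation}
Now let $h(u)=\frac12\sum_ja_j[r(u+t_j)+r(u-t_j)]$. By \eqref{eq:auto} and periodicity,
\[
\int_0^1hr=\sum_ja_jR(t_j),\qquad
\int_0^1r^2=1-\omega,\qquad
\int_0^1h^2=\frac12\sum_{j,k}a_ja_k\big[R(t_j-t_k)+R(t_j+t_k)\big].
\]
Thus \eqref{eq:CS} is the Cauchy--Schwarz inequality for $h$ and $r$.
\end{proof}

\section{Multivariate case}

In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2([0,1]^d)$. To handle $\CalC$ and $\CalS$ at once, we list the affine functions
\[
x\mapsto\alpha\cdot x\qquad\text{and}\qquad x\mapsto\alpha\cdot x-1/4,\qquad \alpha\succ0,
\]
in any order and without repetition as $\theta_1,\theta_2,\dots$. Then ${\mathcal R}_d$ consists of $1$ and the functions $\sqrt3\,\CalC(\theta_j)$. In the same way, $1$ and the functions $\sqrt2\cos(2\pi\theta_j)$ make up the real trigonometric system, which is an orthonormal basis of $L_2([0,1]^d)$.

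\begin{thm}\label{thm:main}
For every $d\ge1$, the system ${\mathcal R}_d$ is a Riesz basis of $L_2([0,1]^d)$ with constants $A=1/2$ and $B=3/2$.
\end{thm}

\begin{proof}
\emph{Step 1.} We integrate \eqref{eq:CS}. If $\gamma\in\Z^d\setminus\{0\}$ and $c\in\R$, then $R(\gamma\cdot x+c)$ and $\CalC(\gamma\cdot x+c)$ have integral zero over $[0,1]^d$. Indeed, when a variable $x_l$ with $\gamma_l\ne0$ runs through $[0,1]$, the argument covers $|\gamma_l|$ full periods.

Since $\alpha,\beta\succ0$ implies $\alpha+\beta\ne0$, every sum $\theta_j+\theta_k$ has the form $\gamma\cdot x+c$ with $\gamma\neq0$. For $j\ne k$, the difference $\theta_j-\theta_k$ either has this form or is one of the constants $\pm1/4$, at which $R$ vanishes. So if we put $t_j=\theta_j(x)$ in \eqref{eq:CS} and integrate over $x$, only the terms $R(\theta_j-\theta_j)=1-\omega$ remain on the right, and
\begin{equation}\label{eq:Bessel}
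\Big\|\sum_{j=1}^Na_jR(\theta_j)\Big\|^2\le\frac{(1-\omega)^2}{2}\sum_{j=1}^Na_j^2 .
\end{equation}

\emph{Step 2.} We prove \eqref{eq:Riesz}. For a square summable sequence $(a_j)_{j\ge1}$, let
\[
f=\sum_{j\ge1}a_j\cos(2\pi\theta_j)\qquad\text{and}\qquad F=\sum_{j\ge1}a_j\,\CalC(\theta_j).
\]
The first series converges in $L_2$, and $\|f\|^2=\frac12\sum_{j\ge1}a_j^2$. By \eqref{eq:Bessel} and the Cauchy criterion, the second one converges as well, and
\begin{equation}\label{eq:key}
\|F-\omega f\|\le(1-\omega)\|f\| .
\end{equation}
The triangle inequality gives $(2\omega-1)\|f\|\le\|F\|\le\|f\|$, where $2\omega-1>3/5$ because $\pi^2<10$. Consequently,
\[
\frac{27}{50}\sum_{j\ge1}a_j^2\le 3\|F\|^2\le\frac32\sum_{j\ge1}a_j^2 .
\]
Since $F$ has mean zero, $\|a_0+\sqrt3F\|^2=a_0^2+3\|F\|^2$ for every $a_0\in\R$. This proves \eqref{eq:Riesz} for ${\mathcal R}_d$ with $A=1/2$ and $B=3/2$.

\emph{Step 3.} We prove that the span of ${\mathcal R}_d$ is dense. Let $f$ be orthogonal to all elements of ${\mathcal R}_d$. Then $f$ has mean zero, so it can be expanded as in Step 2. The corresponding $F$ lies in the closed span of ${\mathcal R}_d$, and \eqref{eq:key} yields
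\[
0=\langle F,f\rangle=\omega\|f\|^2+\langle F-\omega f,f\rangle\ge(2\omega-1)\|f\|^2 .
\]
Hence $f=0$.
\end{proof}

\begin{rem}
Without rounding, Step 2 gives $A=\frac32\big(\frac{16}{\pi^2}-1\big)^2=0.5787\ldots$, which is the constant of \cite{KLSV}. The reason is that \eqref{eq:key} is the same perturbation estimate that their series of dilation operators provides. Our argument does not give the optimal value $A=2/3$, for which we refer to \cite{ACFS,BS}.
\end{rem}

\end{document}
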